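\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}
\addtocounter{section}{-1}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathcal X}
\newcommand{\PP}{\mathcal P}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Determinants of sums of normal matrices]
{Determinants of sums of normal matrices: order four and nested
reducing subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

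\begin{abstract}
The Marcus--de Oliveira conjecture asserts that if $A$ and $B$ are normal
$n\times n$ matrices with eigenvalues $a_i$ and $b_j$, then $\det(A+B)$ is
in the convex hull of the products $\prod_i(a_i+b_{\sigma(i)})$. We attach a
quadratic form to each real linear combination of the squared moduli of the
minors of a $4\times4$ unitary matrix. Theorem 5.1: if this form has no
definite subspace of dimension five, then the combination attains its
extreme values at permutation matrices. This gives a self-contained proof of
the conjecture for $n=4$, a case recently announced by Zheng. We then pass
to higher orders. Theorem 6.1: the conjecture holds in every order, and for
arbitrary spectra, when $A$ and $B$ have chains of reducing subspaces that
are nested with codimension one and grow by at most three dimensions at a
time. The general conjecture is not settled here.
\end{abstract}

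\maketitle

\section{Introduction}

This paper concerns the conjecture of Marcus \cite{Mar} and de Oliveira
\cite{Oli} that
\begin{equation}\label{MO}
\det(A+B)\in\conv\Big\{\prod_i(a_i+b_{\sigma(i)}):\sigma\in S_n\Big\}
\end{equation}
whenever $A$ and $B$ are normal matrices with eigenvalues $a_1,\dots,a_n$
and $b_1,\dots,b_n$. We first fix our notation and recall what is known.

\begin{notation} Let $U$ be an $n\times n$ unitary matrix.
\begin{enumerate}
\item If $w$ is a function on $S_n$, we write
\[
\ip wU=\sum_\sigma\omega_U(\sigma)w(\sigma),\qquad
\omega_U(\sigma)=\frac{\sgn\sigma}{\det U}\prod_iU_{i\sigma(i)}.
\]
\item If $|I|=|J|$, then $U_{IJ}$ is the corresponding submatrix, and
$\chi_{IJ}$ is the indicator function of $\{\sigma:\sigma(I)=J\}$.
\item For a matrix $M$ we put $z_M(\sigma)=\prod_iM_{i\sigma(i)}$.
\item $U$ is {\bf admissible} if $\ip{z_M}U\in\conv z_M(S_n)$ for every
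complex $M$ of rank at most two.
\item $U$ has {\bf common weights} if there is a probability measure on
$S_n$ under which each $\chi_{IJ}$ has mean $|\det U_{IJ}|^2$.
\end{enumerate}
\end{notation}

Take $A=\diag(a_i)$, $B=U\diag(b_j)U^*$ and $M_{ij}=a_i+b_j$. The matrix
$(A+B)U$ has entries $M_{ij}U_{ij}$, so $\det(A+B)=\ip{z_M}U$. Comparing
coefficients by means of the Cauchy--Binet formula, we get the identity of
Merikoski and Virtanen \cite{MV},
\begin{equation}\label{minor}
\ip{\chi_{IJ}}U=|\det U_{IJ}|^2 .
\end{equation}
The matrices obtained from the matrices $(a_i+b_j)$ by scaling rows and
columns are dense among those of rank at most two. Thus the conjecture says
exactly that every unitary matrix is admissible. By \eqref{minor}, a matrix
with common weights is admissible.

\begin{theorem} The following statements are known.
\begin{enumerate}
\item The inclusion \eqref{MO} holds if $A$ and $B$ are Hermitian
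\cite{Fie}, if each spectrum lies on a circle \cite{Dr3}, and, more
generally, if one spectrum lies on a circle or a line \cite{Hua}.
\item It holds for $n\le3$ \cite{BMP}, and for real normal matrices of order
four \cite{Asi}.
\item Some unitary matrices of order four have no common weights \cite{Dr1}.
\end{enumerate}
\end{theorem}

For $n\le3$ common weights always exist. This follows from Birkhoff's
theorem, since each squared minor then has modulus $1$ or $|U_{ij}|^2$.

The closest earlier work is a preprint of Zheng \cite{Zhe}, which announces
\eqref{MO} for all complex normal matrices of order four. Priority for that
statement belongs to \cite{Zhe}. We know the preprint only from the accounts
in \cite{Asi,Hua}, and we do not use it. According to \cite{Asi}, it reduces
to real orthogonal $U$ and then studies configurations in which at least six
of the products lie on a line of support.

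The topics treated below are these.

\begin{itemize}
\item The convex geometry of the squared minors in order four (\S2).
\item Bounds on how badly common weights can fail (\S3).
\item A criterion, in terms of the inertia of a quadratic form, for a
combination of squared minors to be extreme at permutations (\S4 and \S5).
\item Cases of the conjecture in every order (\S6).
\end{itemize}

The work is concentrated in the criterion, Theorem 5.1. It implies that
every unitary matrix of order four is admissible, and the spectra enter this
deduction only through the fact that $\re\det$ has signature $(4,4)$ on
$M_2(\C)$. Its proof rests on Borsuk's antipodal theorem. In \S6 a short
argument shows that admissibility survives when two unitary matrices are
joined along one coordinate. We thereby get admissible matrices of every
order $n\ge5$ that have no common weights and are not direct sums. For
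general spectra the resulting cases of \eqref{MO} lie outside Theorem 0.2
and \cite{Zhe}. They do require special relative positions of $A$ and $B$,
and we do not prove the full conjecture for any $n\ge5$.

\section{Examples}

In order four we number rows and columns by $0,1,2,3$.

\begin{example} Consider the orthogonal matrix
\[
O=\frac1{\sqrt{21}}
\begin{pmatrix}0&2&4&1\\-2&3&-2&2\\-1&2&0&-4\\-4&-2&1&0\end{pmatrix}.
\]
A permutation that maps $\{0,2\}$ to $\{0,1\}$ and fixes neither $0$ nor $3$
must map $\{0,1\}$ to $\{1,3\}$. Hence the function
\[
D=\chi_{\{0\}\{0\}}+\chi_{\{3\}\{3\}}+\chi_{\{0,1\}\{1,3\}}
-\chi_{\{0,2\}\{0,1\}}
\]
is nonnegative. But $\ip DO=(1-4)/441<0$, so $O$ has no common weights.
\end{example}

\begin{example} Let $n=3k+1$ and $U=G_1\cdots G_k$, where $G_l$ is an
arbitrary unitary acting on the coordinates $3l-2,\dots,3l+1$. We shall see
in \S6 that $U$ is admissible.

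If $G_1=O$, then $U$ has no common weights. Indeed, such weights would be
carried by the permutations $\sigma''\sigma'$ that occur in the proof of
Lemma 6.3, with $p=4$. The law of $\sigma'$ would then give common weights
for $O$, because each minor of $O$, or else its complementary minor, avoids
the last column.
\end{example}

\section{Preliminaries on Convexity}

Until the end of \S5 we take $n=4$, and $\W$ denotes the real span of the
functions $\chi_{IJ}$. The results of this section are essentially known.
The basis in Lemma 2.1 underlies an identity of Holden that is reproduced in
\cite[\S3.2]{Asi}. Lemma 2.2 is equivalent to \cite[Lemma 4]{Asi}, which is
derived there from Drury's work \cite{Dr2}; the same inequalities appear in
\cite{Zhe}. A reduction to real matrices, as in Lemma 2.3, is also part of
\cite{Zhe}, and rotations about a line play a central role in \cite{Hua}. We
include direct proofs.

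Put $I_k=\{0,k\}$ for $k=1,2,3$. A permutation $\sigma$ maps $I_k$ to some
$I_{\pi(k)}$ or to its complement, and we put $\epsilon_k=1$ or $-1$
accordingly. This identifies $S_4$ with the set of pairs $(\pi,\epsilon)$
such that $\pi\in S_3$ and $\epsilon_1\epsilon_2\epsilon_3=1$. The
permutations $\sigma$ and $\pi$ have the same parity. The functions
$\chi_{IJ}$ with $|I|=2$ become the indicators $\chi^\pm_{kl}$ of the sets
$\{\pi(k)=l,\ \epsilon_k=\pm1\}$.

Let $\eta_i(k)$ be $1$ if $i\in I_k$ and $-1$ otherwise. Then $\sigma(i)=j$
if and only if $\epsilon_k=\eta_i(k)\eta_j(\pi(k))$ for all $k$, and
\[
4\chi_{\{i\}\{j\}}=1+\sum_k\epsilon_k\eta_i(k)\eta_j(\pi(k)).
\]
Hence the $\chi_{kl}^\pm$ span $\W$, which is the $14$ dimensional space of
functions
\begin{equation}\label{coord}
w(\pi,\epsilon)=C_\pi+\sum_k\epsilon_kL_{k\pi(k)},\qquad
\sum_{\pi\text{ even}}C_\pi=\sum_{\pi\text{ odd}}C_\pi .
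\end{equation}

Let $\pi_0$ be the cycle $1\to2\to3\to1$. The four permutations over $\pi_0$
are $3$-cycles, and we write $\alpha_i$ for the one that fixes $i$. Let
$\tau_{ij}$ be the transposition that fixes $i$ and $j$. The function $D$ of
Example 1.1 equals $2$ at the identity, $1$ at each $\alpha_i$ and
$\tau_{ij}$, and $0$ elsewhere. By checking the six values of $\pi$ one
finds
\begin{equation}\label{Did}
D=\chi^+_{11}+\chi^+_{22}+\chi^+_{12}+\chi^-_{12}-\chi^-_{33}.
\end{equation}

Put $\phi_i=\chi_{\{i\}\{i\}}$ and $\psi_k=\chi_{kk}^+$. Each of the six
functions $\chi^\pm_{k\pi_0(k)}$ is the indicator of a set consisting of
$\tau_{ij},\alpha_i,\alpha_j$ and a $4$-cycle, and we denote it by
$\theta_{ij}$. For instance $\theta_{03}=\chi^+_{12}$ and
$\theta_{12}=\chi^-_{12}$. Conjugation by an even permutation fixes $D$ and
permutes these thirteen functions in the natural way.

\begin{lemma} Every nonnegative $w\in\W$ has the form
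\[
w=\kappa D+\sum_i\lambda_i\phi_i+\sum_k\mu_k\psi_k
+\sum_{i<j}\nu_{ij}\theta_{ij}
\]
with $\kappa$ real and $\lambda_i,\mu_k,\nu_{ij}\ge0$.
\end{lemma}

\begin{proof} The zeros of $D$ are four $3$-cycles, three double
transpositions and six $4$-cycles. On this set the thirteen functions
restrict to the indicators of the thirteen points. Hence they form a basis
of $\W$ together with $D$, and their coefficients are values of $w$.
\end{proof}

\begin{lemma} Every nonnegative $w\in\W$ is a nonnegative combination of the
$\chi_{IJ}$ and the translates $\sigma\mapsto D(\rho\sigma\rho')$ of $D$.
\end{lemma}

\begin{proof} Say that one of these functions {\bf fits} if it vanishes at
every zero of $w$. It is enough to show that one of them fits when $w\ne0$,
for we may then subtract a multiple of it and use induction on the size of
the support.

Regard the six permutations $\pi$ as the nodes of the complete bipartite
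graph $K_{3,3}$. The edge $(k,l)$ joins the two nodes with $\pi(k)=l$, and
has the weight $L_{kl}$ from \eqref{coord}. An element of $S_4$ is a node
together with signs on its three edges. It {\bf agrees} on an edge if its
sign times the weight is positive. With
$c_\pi=C_\pi-\sum_k|L_{k\pi(k)}|$ we have
\[
w(\pi,\epsilon)=c_\pi+2\sum_{\text{agreeing edges}}|L_{kl}|,\qquad
\sum_{\pi\text{ even}}c_\pi=\sum_{\pi\text{ odd}}c_\pi .
\]

Call a node {\bf positive} if the product of its three weights is positive,
and let $m_\pi$ be their least modulus. At a node that is not positive, some
element agrees nowhere. So $c_\pi\ge0$, and no zero of $w$ at that node
agrees anywhere. At a positive node every element agrees on one edge or on
three. So $c_\pi\ge-2m_\pi$, with equality if $w$ has a zero there. Such a
zero agrees on exactly one edge, whose weight has modulus $m_\pi$, and we
say that the node {\bf blocks} that edge.

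Assume that no $\chi^\pm_{kl}$ fits. Then every edge of nonzero weight is
blocked, and every edge has an end at which $w$ has a zero. After a
translation we may therefore assume that $w$ has a zero at each odd node.

Suppose first that no odd node is positive, so that $c_\pi=0$ for odd $\pi$.
Since $w\neq0$, some weight is nonzero. Thus some even node $e$ is positive
and has $c_e<0$, and some other even node $e'$ has $c_{e'}>0$. There is a
translate of $D$ whose support consists of the element at $e$ that agrees
three times, all the elements at $e'$, and the elements at odd nodes that
agree on the edge leading to $e$. This translate fits.

Now suppose that some odd node is positive. We have
\begin{equation}\label{bal}
\sum_{\pi\text{ even, positive}}m_\pi\ \ge\sum_{\pi\text{ odd, positive}}m_\pi ,
\end{equation}
so some even node is positive too. We choose a set $S$ of positive nodes,
one or two of each parity, such that each node outside $S$ either has two
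edges leading to $S$ or does not block its one edge leading to $S$.

If there are at least two positive nodes of each parity, take two of each.
If $e$ is the only positive even node, take $e$ and any positive odd node
$o$. Another odd node $o'$ blocking its edge to $e$ would have
$m_{o'}\ge m_e$, contrary to \eqref{bal}. In the remaining case there is
just one positive odd node $o$, and there are at least two positive even
nodes. The even nodes cannot all block their edges to $o$, since the sum of
their $c_\pi$ would then be at most $-6m_o<-2m_o$. So we may take $o$ and
two positive even nodes such that the third even node does not block its
edge to $o$.

Give each edge that meets $S$ the sign of its weight. The nodes outside $S$
span a connected graph, so the other edges may be signed in such a way that
the product at every node is $1$. There are sixteen signings with this
property, namely $\eta_i(k)\eta_j(l)$. Hence the six elements determined by
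our signing form the support of some $\chi_{\{i\}\{j\}}$. By the choice of
$S$, none of them is a zero of $w$.
\end{proof}

\begin{lemma} If $w\in\W$, then the minimum of $\ip wU$ over the unitary
group is attained in $SO(4)$.
\end{lemma}

\begin{proof} Write $T_U$ for the real linear functional $\ip\cdot U$ on
$\W$. It does not change when rows or columns of $U$ are multiplied by
scalars of modulus one. Every extreme point of the compact convex set
$\conv\{T_U\}$ is a limit of exposed points \cite[Theorem 18.6]{Rock}. So it
suffices to show that an exposed point $T_U$ comes from a real orthogonal
matrix.

Let $T_U$ be the only minimizer of $w_0=\sum_{|I|=|J|=2}c_{IJ}\chi_{IJ}$.
Let $e_i$ be the standard basis vectors, let $f_j=Ue_j$, and let $e_I,f_J$
be the corresponding exterior products. Write $a(v)$ for exterior
multiplication by $v$. Taking inner products to be linear in the second
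variable, put
\[
G(v,u)=\sum c_{IJ}\ip{e_I}{a(v)a(u)^*f_J}\,\ip{f_J}{a(u)^*a(v)e_I}.
\]
This is quadratic in $v$ and conjugate quadratic in $u$. Every term vanishes
when $v=e_i$, and also when $u=f_j$.

For a unit vector $v$ let $U_\varphi=(1+(e^{i\varphi}-1)vv^*)U$. On the
exterior square the first factor acts as
$a(v)^*a(v)+e^{i\varphi}a(v)a(v)^*$, so
\[
\ip{w_0}{U_\varphi}=\text{constant}+2\re\big(e^{i\varphi}G(v,v)\big).
\]
Since $\varphi=0$ is a minimum, $G(v,v)$ is real. By polarization
$G(v,u)=\overline{G(u,v)}$. Hence each quadratic form $G(\cdot,u)$ vanishes
at all eight vectors $e_i,f_j$.

Suppose that the matrices $e_ie_i^T,f_jf_j^T$ are linearly independent. The
quadratic forms vanishing at the eight vectors then form a space of
dimension two, and so have infinitely many common zeros in projective
$3$-space. For such a zero $v$ we have $G(v,v)=0$, and hence
$T_{U_\varphi}=T_U$ for all $\varphi$. Put $y=v^*U$. Since
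$|(U_{ij}-v_iy_j)+e^{i\varphi}v_iy_j|$ is constant, $v_iy_j$ is either $0$
or $U_{ij}$. Fixing $j$ with $y_j\ne0$, we see that there are only finitely
many possibilities for $v$ up to scalars. This is a contradiction.

Thus $\sum d_ie_ie_i^T=\sum d_j'f_jf_j^T\ne0$ for some scalars $d_i,d_j'$.
That is, $d_i\overline{U_{ij}}=U_{ij}d'_j$. If none of these scalars is
zero, then $U$ is made real by scaling its rows and columns by suitable
square roots of their phases. Otherwise $U$ is, up to permutations, a direct
sum of matrices of order at most three, and so it has common weights. Being
extreme, $T_U$ then comes from a permutation matrix.
\end{proof}

\section{The Minors of an Orthogonal Matrix}

We now view $0,1,2,3$ as the vertices of a complete graph. The edge $I_k$
and its complement form the $k$th {\bf matching}.

\begin{theorem} Let $O\in SO(4)$ and $\delta=-\ip DO$, and let
$t_i,r_k,m_{ij}$ be the nonnegative square roots of $\ip{\phi_i}O$,
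$\ip{\psi_k}O$ and $\ip{\theta_{ij}}O$. The following statements hold.
\begin{enumerate}
\item If $k\ne l$, then $\delta\le2r_kr_l$.
\item If the edge $ij$ lies in the $k$th matching, then
\[
\delta\le m_{ij}^2+2m_{ij}t_i+2(t_i+m_{ij})\min(t_j,r_k).
\]
\end{enumerate}
\end{theorem}

\begin{proof} After conjugating by an even permutation, we may take
$\{k,l\}=\{1,2\}$ in (1) and $\{i,j\}=\{0,3\}$ in (2).

Write $O\xi=p\xi\bar q$ with unit quaternions $p$ and $q$, and let
$P,Q\in SO(3)$ be the rotations that they determine. Thus
\begin{gather*}
P_{12}=2(p_1p_2-p_0p_3),\qquad P_{21}=2(p_1p_2+p_0p_3),\\
P_{33}=2(p_0^2+p_3^2)-1,
\end{gather*}
and likewise for $Q$. The matrix $O$ acts as $P$ on self-dual $2$-forms and
as $Q$ on anti-self-dual ones. So, if $x=(P+Q)/2$ and $y=(P-Q)/2$, then
$\ip{\chi^+_{kl}}O=x_{kl}^2$ and $\ip{\chi^-_{kl}}O=y_{kl}^2$. In particular
$r_k=|x_{kk}|$. Put $m=m_{03}=|x_{12}|$ and $m'=|y_{12}|$.

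(1) Each entry of $P$ or $Q$ equals its cofactor, so
\[
y_{33}=x_{11}y_{22}+y_{11}x_{22}-x_{12}y_{21}-y_{12}x_{21}.
\]
Put $\mu=x_{21}^2+y_{21}^2$. The matrix $(x_{kl}^2+y_{kl}^2)$ is doubly
stochastic, so $y_{11}^2$ and $y_{22}^2$ are at most $1-\mu$. Hence
\begin{align*}
|y_{33}|&\le(r_1+r_2)\sqrt{1-\mu}+\sqrt{m^2+m'^2}\,\sqrt\mu\\
&\le\sqrt{(r_1+r_2)^2+m^2+m'^2}.
\end{align*}
By \eqref{Did}, $\delta=y_{33}^2-r_1^2-r_2^2-m^2-m'^2\le2r_1r_2$.

(2) Put $a=p_0q_0+p_3q_3$ and $b=p_1q_1+p_2q_2$. As $O_{00}=a+b$ and
$O_{33}=a-b$, the numbers $t_0,t_3$ are $T=|a|+|b|$ and
$t=\big||a|-|b|\big|$ in some order. Expansion gives
\begin{equation}\label{quat}
x_{21}-x_{33}x_{12}+y_{33}y_{12}=2a(p_0q_3+p_3q_0)+2b(p_1q_2+p_2q_1).
\end{equation}
Put $c=p_0^2+p_3^2$, $c'=q_0^2+q_3^2$, $u=\sqrt{cc'}$ and
$v=\sqrt{(1-c)(1-c')}$, and let $K=u+v$ and $C=|u-v|$. Then $T\le K\le1$,
$C\le 1$, and
\[
r_3=|c+c'-1|=CK,\qquad y_{33}^2=(c-c')^2=(1-C^2)(1-K^2).
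\]
The right side of \eqref{quat} has modulus at most $2|a|u+2|b|v\le KT+Ct$.
Therefore
\begin{align*}
|x_{21}|&\le K(T+Cm)+\sqrt{1-K^2}\sqrt{1-C^2}\,m'+Ct\\
&\le\sqrt{(T+Cm)^2+(1-C^2)m'^2}+Ct .
\end{align*}
Square this, use the subadditivity of the square root in the cross term, and
note that $2Ct\sqrt{1-C^2}\,m'\le C^2m'^2+(1-C^2)t^2$. The result is
\[
x_{21}^2\le(T+Cm)^2+m'^2+t^2+2Ct(T+Cm).
\]
The formula for $D$ in Example 1.1 now gives
\[
\delta=x_{21}^2-m'^2-T^2-t^2\le m^2+2mt+2(t+m)CT .
\]
Since $CT\le T$, we get $\delta\le m^2+2mt_i+2(t_i+m)t_j$, this bound being
symmetric in $i$ and $j$. Since $CT\le r_3$ and $t\le t_i$, we also get
$\delta\le m^2+2mt_i+2(t_i+m)r_3$.
\end{proof}

\section{Quadratic Forms on a Tetrahedron}

Let $\X$ be the nine dimensional space of pairs $X=(g,s)$, where $g=(g_i)$
is a real function on the four vertices, $s=(s_{ij})$ is a real function on
the six edges, and $\sum g_i=\sum_{i<j}s_{ij}$. Write
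\[
v_i=\tfrac12\sum_{j\ne i}s_{ij},\qquad e_i=v_i-g_i,\qquad
\Delta_i=v_i^2-\tfrac12\sum_{j\ne i}s_{ij}^2,
\]
so that $\sum e_i=0$. We consider the quadratic forms
\begin{gather*}
E=\tfrac12(|s|^2-|g|^2),\qquad F_i=e_i^2+\Delta_i,\\
H_{ij}=(g_i-s_{ij})(s_{ij}-g_j),
\end{gather*}
together with $G_k$, the product of the two values of $s$ on the $k$th
matching. If $\{i,j,k,l\}=\{0,1,2,3\}$, then
\begin{equation}\label{Fid}
\begin{split}
\Delta_i&=s_{ik}s_{il}-(v_i-s_{ij})^2,\\
F_i&=s_{ik}s_{il}-(g_i-s_{ij})(g_i-s_{ij}+2e_i).
\end{split}
\end{equation}
A {\bf triangle vector} is an element of $\X$ that equals $1$ on the
vertices and edges of a triangle and $0$ elsewhere.

This section is devoted to the following result.

\begin{theorem} Let $\delta,t_i,r_k,m_{ij}$ be positive numbers that satisfy
the inequalities of Theorem 3.1. If $\PP$ is a five dimensional subspace of
$\X$ containing no triangle vector, then there is a point of $\PP$ at which
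\[
E\ge\delta,\qquad F_i\le t_i^2,\qquad G_k\le r_k^2,\qquad H_{ij}\le m_{ij}^2
\]
for all $i,j,k$.
\end{theorem}

We isolate the elementary inequalities first.

\begin{lemma} Let $p,q,t>0$ and $m=\sqrt{pq}$. Let $x,s$ be real numbers
with $t^2=x^2+ps$, $x+p>0$ and $x\ge s/2$. Then $x>0$, and the following
statements hold for $\tau>0$.
\begin{enumerate}
\item If $s=-r<0$ and $\tau^2\le rr'$, then
\[
2mt+2(t+m)\tau\le x(r+r'+p+q)+2pr.
\]
\item If $y+q>0$, $-s/2\le y\le x-s$ and $\tau^2\le y^2-qs$, then
\[
2mt+2(t+m)\tau\le2x(y+q)+2p(x-s)+\tfrac14(x-s-y)^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof} If $x\le0$, then $|x|<p$ and $|x|\le-s/2$, which gives
$t^2\le0$. So $x>0$.

(1) Put $\omega=t\sqrt q-r\sqrt p$. Since $t^2+pr=x^2$, we have
$r(t+m)^2=x^2(r+q)-\omega^2$. Now add the inequalities
\begin{gather*}
2(t+m)\tau\le xr'+r(t+m)^2/x,\\
2mt=2pr+2\omega\sqrt p\le2pr+xp+\omega^2/x .
\end{gather*}

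(2) If $s\ge0$, then $y>0$. For otherwise $|y|<q$ and $|y|\le s/2$, so that
$y^2\le qs$. If $s<0$, then $y>0$ by hypothesis. Put $y_0=x-s\ge y$ and
\[
f(\eta)=x(\eta+q)+py_0-mt-(t+m)\sqrt{\eta^2-qs}.
\]
The assertion holds if $f(y)\ge0$.

We claim that $f(y_0)\ge0$. Write $P=x+p$, $Q=y_0+q$ and
$\tau_0=\sqrt{y_0^2-qs}$. We have
\[
P^2+m^2-t^2=p(P+Q),\qquad Q^2+m^2-\tau_0^2=q(P+Q).
\]
Multiplying these equations and rearranging, we get
\[
(PQ-m^2-t\tau_0)^2=m^2(t+\tau_0)^2+(tQ-\tau_0P)^2 .
\]
If $s\le0$, then $t\le x$ and $\tau_0\le Q$. If $s\ge0$, then $t\le P$ and
$\tau_0\le y_0$. In both cases $t\tau_0\le xy_0+xq+py_0=PQ-m^2$. Hence
\[
f(y_0)=PQ-m^2-t\tau_0-m(t+\tau_0)\ge0 .
\]

If $s\ge0$, then $t\ge x$, so $f$ decreases on $[y,y_0]$ and $f(y)\ge0$.
Suppose that $s=-r<0$. Then $f$ is concave, and $f(r)\ge0$ by (1) with
$r'=r+q$. This covers the case $r\le y\le y_0$. If $y<r$, apply (1) with
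$r'=y+q$ and use $x(r-y)\le(x+r-y)^2/4$.
\end{proof}

From now on the numbers $\delta,t_i,r_k,m_{ij}$ are as in Theorem 4.1. We
shall make $g$ a function of $s$. Given $s\in\R^6$, put
$\rho_i=\sqrt{\max(t_i^2-\Delta_i,0)}$. For $\gamma\in[\min v_i,\max v_i]$
let $g_i$ be the point of $[v_i-\rho_i,v_i+\rho_i]$ nearest to $\gamma$. We
call $\gamma$ a {\bf level} if $\sum g_i=\sum v_i$.

Levels exist by the intermediate value theorem. They all give the same $g$,
because each $g_i$ is nondecreasing in $\gamma$. A limit of levels is a
level, so the resulting map $s\mapsto X(s)=(g,s)$ is continuous. It is also
odd. All of our forms will be evaluated at $X(s)$. For each level $\gamma$
we have
\begin{equation}\label{clip}
e_i(g_i-\gamma)\ge0,\qquad\text{and}\quad|e_i|=\rho_i\text{ if }g_i\ne\gamma .
\end{equation}
Since $\sum\Delta_i=|v|^2-|s|^2$ and $\sum e_i=0$, it follows that
\begin{equation}\label{Elow}
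2E=\sum_i(e_i^2-\Delta_i)+2\sum_ie_i(g_i-\gamma)\ge\sum_i(e_i^2-\Delta_i).
\end{equation}

Let $\Omega$ be the symmetric open neighborhood of $0$ in $\R^6$ defined by
\[
E<\delta,\qquad\Delta_i<t_i^2,\qquad G_k<r_k^2,\qquad H_{ij}<m_{ij}^2 .
\]
On $\overline\Omega$ we have $F_i\le t_i^2$, with equality if
$g_i\ne\gamma$.

At a point of $\overline\Omega$, call the ordered pair $(i,j)$ {\bf active}
if
\[
H_{ij}=m_{ij}^2,\qquad F_i=t_i^2,\qquad e_i(g_i-s_{ij})\ge0 .
\]
In this case $s_{ik}s_{il}>t_i^2$ by \eqref{Fid}. We call the pair
{\bf positive} or {\bf negative} according to the common sign of $s_{ik}$
and $s_{il}$. Let $Z$ be the set of $s\in\overline\Omega$ for which one of
the following holds.
\begin{itemize}
\item[(M)] Some $G_k$ equals $r_k^2$, and $s>0$ on the $k$th matching.
\item[(S)] Some $\Delta_i$ equals $t_i^2$, and $s>0$ on the three edges at
$i$.
\item[(R)] Some positive active pair $(i,j)$ has $g_i<s_{ij}$.
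\item[(P)] Some positive active pair $(i,j)$ has $g_i>s_{ij}$, and there is
a level $\gamma$ with $(e_i+e_j)(\gamma-g_j)\le0$.
\end{itemize}
The set $Z$ is closed, since the defining equations keep the quantities
whose signs are prescribed away from zero. In case (R) we have $e_i\le0$, so
$v_i<s_{ij}$, that is, $s_{ij}>s_{ik}+s_{il}$. Thus $s>0$ on all three edges
at $i$ in this case also.

\begin{lemma} If $s\in\partial\Omega$ and $E<\delta$, then $s$ or $-s$ lies
in $Z$.
\end{lemma}

\begin{proof} This is clear if some $G_k=r_k^2$, and it follows from
\eqref{Fid} if some $\Delta_i=t_i^2$. So we may assume that
$H_{01}=m_{01}^2$ and $g_0>s_{01}>g_1$. Fix a level $\gamma$. By
\eqref{clip}, $(0,1)$ is active if $\gamma<g_0$, and $(1,0)$ is active if
$\gamma>g_1$. Changing the sign of $s$ and exchanging the two labels if
necessary, we assume that $(0,1)$ is active. Then $e_0\ge0$.

If $(0,1)$ is negative, then $-s$ satisfies (R). If it is positive and (P)
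fails, then $(e_0+e_1)(\gamma-g_1)>0$. Here $\gamma<g_1$ is impossible, as
it would give $e_1\ge0$. So $\gamma>g_1$, the pair $(1,0)$ is active, and
$e_0>-e_1\ge0$. In particular $g_0\ge\gamma$. If $(1,0)$ is positive, then
$s$ satisfies (R). If it is negative, then $-s$ satisfies (P).
\end{proof}

\begin{lemma} Suppose that $s$ satisfies {\rm(P)} with the pair $(0,1)$.
Then $E\ge\delta$ in each of the following cases.
\begin{enumerate}
\item We have $s_{01}<0$, and at least one of the inequalities
\[
s_{01}s_{12}\ge t_1^2,\qquad s_{01}s_{13}\ge t_1^2,\qquad
s_{01}s_{23}\ge r_1^2
\]
holds.
\item The pair $(1,0)$ is active and negative, and $e_0+e_1\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof} Within this proof write $s=s_{01}$ and $m=m_{01}$. Put
$p=g_0-s>0$ and $q=s-g_1>0$, so that $pq=m^2$. Define $P,Q,d_0,d_1,h,k$ by
\begin{align*}
s_{02}&=P+d_0,& s_{12}&=-Q+d_1,& g_2&=s_{23}+k+h,\\
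s_{03}&=P-d_0,& s_{13}&=-Q-d_1,& g_3&=s_{23}+k-h .
\end{align*}
Put $x=P-p$, $y=Q-q$ and $\zeta=-(e_0+e_1)=e_2+e_3$. Then $P>0$ and
\begin{gather*}
e_0=x-s/2\ge0,\qquad e_1=-y-s/2,\qquad\zeta=y-x+s,\\
F_0=x^2+ps-d_0^2,\qquad F_1=y^2-qs-d_1^2 .
\end{gather*}
Thus Lemma 4.2 applies with $t=\sqrt{x^2+ps}\ge t_0$.

We have $g_0+g_1-s=P-Q+\zeta$ and $g_2+g_3-s_{23}=P-Q-\zeta$. Applying the
identity $g_i^2+g_j^2-s_{ij}^2=(g_i+g_j-s_{ij})^2+2H_{ij}$ to these two
edges, we find
\[
E=2PQ-pq+d_0^2+d_1^2-\zeta^2+k^2-h^2 .
\]
Condition (P) says that $\zeta(\gamma-g_1)\ge0$. Together with \eqref{clip}
this gives
\[
0\le e_2(g_2-g_1)+e_3(g_3-g_1)=\zeta(p-2\zeta-k)+(d_0+d_1-2h)h .
\]
Subtract twice this quantity from $E$, and discard the squares
$(d_0-h)^2+2(h-d_1/2)^2$. What remains is
\begin{equation}\label{main}
E\ge m^2+2xQ+2p(x-s)+R,
\end{equation}
where $R=\tfrac12d_1^2+2\zeta^2+(\zeta+k)^2$. By our hypothesis on $\delta$,
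it is enough to prove that $E\ge m^2+2mt+2(t+m)\tau$ with $\tau=t_1$ or
$\tau=r_1$.

In case (2) we have $Q>0$, $e_1\le0$, $\zeta\le0$ and $F_1=t_1^2$. Part (2)
of Lemma 4.2 applies with $\tau=t_1$, and it gives the result because
$R\ge\zeta^2/4$.

In case (1) put $r=-s$. Let $r'$ be $-s_{12}$, $-s_{13}$ or $-s_{23}$, and
let $\tau$ be $t_1$, $t_1$ or $r_1$, according to which inequality holds. As
$r+q=Q-x-\zeta$, part (1) of Lemma 4.2 and \eqref{main} give
\[
E-m^2-2mt-2(t+m)\tau\ge R+x^2-x\xi,\qquad\xi=r'-Q-\zeta .
\]
For the first two choices of $r'$ we have $\xi=\mp d_1-\zeta$, and so
\[
x\xi-x^2\le\xi^2/4\le(d_1^2+\zeta^2)/2\le R.
\]
For the third we have $s_{23}=P-Q-\zeta-2k$. Hence $\xi=2k-P\le2k-x$, and
\[
x\xi-x^2\le2xk-2x^2\le k^2/2\le2\zeta^2+(\zeta+k)^2\le R.\qedhere
\]
\end{proof}

\begin{lemma} If both $s$ and $-s$ lie in $Z$, then $E\ge\delta$.
\end{lemma}

\begin{proof} Choose one of the four conditions for $s$ and one for $-s$.
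Suppose that neither is (P). The three edges at a vertex meet every
matching, and they meet the three edges at any other vertex. So both
conditions are (M), say for the matchings $k\ne l$. Let $\Sigma_k>0$ and
$\Sigma_l<0$ be the sums of $s$ over these matchings. Adding the first
formula of \eqref{Fid} over the vertices gives
$\sum\Delta_i\le\Sigma_k\Sigma_l\le-4r_kr_l$. By \eqref{Elow},
$E\ge2r_kr_l\ge\delta$.

By symmetry we may now assume that $s$ satisfies (P) with the pair $(0,1)$.
Then $s_{02}$ and $s_{03}$ are positive, their product exceeds $t_0^2$, and
$g_1<s_{01}$. The condition for $-s$ cannot make either of these two edges
negative.

If that condition is (M), it concerns the edges $01$ and $23$. If it is (S),
it concerns the vertex $1$, and $s_{01}s_{12}\ge\Delta_1=t_1^2$. In both
cases Lemma 4.4(1) applies.

Otherwise it concerns an active pair that is negative for $s$. This pair is
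one of $(1,2)$, $(1,3)$, $(2,0)$, $(3,0)$ and $(1,0)$. For $(1,2)$ and
$(1,3)$, Lemma 4.4(1) applies again. For $(2,0)$ and $(3,0)$ the condition
must be (P), because $s_{02},s_{03}>0$. Since $s_{02}s_{03}>t_0^2$, Lemma
4.4(1) then applies to $-s$ and that pair. For $(1,0)$ the condition must be
(P), because $g_1<s_{01}$. In this case Lemma 4.4(2) applies to $s$ if
$e_0+e_1\ge0$, and to $-s$ if $e_0+e_1\le0$.
\end{proof}

\begin{proof}[Proof of Theorem 4.1] We first show that the set
$Y=\{s\in\overline\Omega:X(s)\in\PP\}$ is bounded. By \eqref{Elow}, the
functions $e_i$ and $\Delta_i$ are bounded on $\overline\Omega$. If $Y$ were
unbounded, a limit of the vectors $X(s)/|s|$ would be a nonzero point of
$\PP$ at which $e_i=0$, $\Delta_i=0$ and $G_k\le0$ for all $i$ and $k$.

At such a point adjacent edges have a nonnegative product, by \eqref{Fid}.
Say $s_{01}>0$. As $\Delta_0=0$, another edge at $0$ is positive, say
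$s_{02}$. The edges $23$ and $13$ are each adjacent to one positive edge and
opposite another, so they vanish. The equations $\Delta_i=0$ now give
$s_{03}=0$ and $s_{01}=s_{02}=s_{12}$. Since $g=v$, the point is a multiple
of a triangle vector, contrary to hypothesis.

Let $\Omega'$ be the intersection of $\Omega$ with an open ball about $0$
that contains $Y$. Put
$\beta(s)=\operatorname{dist}(s,Z)-\operatorname{dist}(-s,Z)$, or $\beta=0$
if $Z$ is empty. The map
\[
s\mapsto(X(s)+\PP,\ \beta(s))\in(\X/\PP)\times\R\cong\R^5
\]
is odd and continuous. Borsuk's theorem \cite[\S4]{Dei} states that an odd
continuous map into $\R^5$, defined on the boundary of a bounded symmetric
open neighborhood of $0$ in $\R^6$, has a zero. Let $s\in\partial\Omega'$ be
such a zero. It lies in $Y$, and hence in $\partial\Omega$.

Suppose that $E<\delta$ at $s$. By Lemma 4.3 one of $\pm s$ is in $Z$. As
$\beta(s)=0$ and $Z$ is closed, both are, which contradicts Lemma 4.5. So
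$X(s)$ is the required point.
\end{proof}

\section{Inertia and Matrices of Order Four}

For a real $4\times4$ matrix $X$ write $X(\sigma)=\sum_iX_{i\sigma(i)}$. To
each $w\in\W$ we attach the quadratic form
\[
N_w(X)=\tfrac12\sum_{\sigma\in S_4}\sgn(\sigma)\,w(\sigma)\,X(\sigma)^2 .
\]

\begin{theorem} Let $w\in\W$. If there is no five dimensional subspace on
which $N_w$ is definite, then
\[
\min_\sigma w(\sigma)\le\ip wU\le\max_\sigma w(\sigma)
\]
for every $4\times4$ unitary matrix $U$.
\end{theorem}

\begin{proof} The number $N_1(X)$ is the coefficient of $t^2$ in
$\det(e^{tX_{ij}})$. It is zero, since this matrix has rank one at $t=0$. So
the hypothesis is unaffected if we add a constant to $w$, as it is if we
multiply $w$ by a nonzero scalar or translate it. It therefore suffices to
derive a contradiction from $w\ge0$ and $\ip wU<0$.

By Lemma 2.3 we may take $U=O\in SO(4)$. By Lemma 2.2 and \eqref{minor},
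some translate of $D$ is negative at $O$. After permuting rows and columns,
and changing the sign of a row if necessary, we have $\delta=-\ip DO>0$.
Expand $w$ as in Lemma 2.1. Then $\kappa>0$, and we may take $\kappa=1$. In
the notation of Theorem 3.1,
\begin{equation}\label{viol}
\sum\lambda_it_i^2+\sum\mu_kr_k^2+\sum\nu_{ij}m_{ij}^2<\delta .
\end{equation}
Increase the numbers $t_i,r_k,m_{ij}$ slightly, so that they are all
positive. The inequalities of Theorem 3.1 and \eqref{viol} remain true.

For a matrix $X$ with zero diagonal put $g_i=X(\alpha_i)$ and
$s_{ij}=X(\tau_{ij})$. Each off-diagonal entry occurs in one $g_i$ and one
$s_{ij}$, and the twelve entries correspond in this way to the twelve
incidences of a vertex with an edge. The incidence graph is connected, so
$X\mapsto(g,s)$ maps onto $\X$.

The value of $X$ at $\alpha_i^{-1}$ is $2v_i-g_i$. Its value at
$\tau_{ij}\tau_{kl}$, for disjoint edges $ij$ and $kl$, is $s_{ij}+s_{kl}$.
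Its value at the $4$-cycle in the support of $\theta_{ij}$ is
$g_i+g_j-s_{ij}$. Substitution gives
\[
N_D=-E,\qquad N_{\phi_i}=F_i,\qquad N_{\psi_k}=G_k,\qquad
N_{\theta_{ij}}=H_{ij}.
\]
Hence the form
\[
N=-E+\sum\lambda_iF_i+\sum\mu_kG_k+\sum\nu_{ij}H_{ij}
\]
on $\X$ has at most four negative eigenvalues. Choose a five dimensional
subspace $\PP$ spanned by eigenvectors with nonnegative eigenvalues. Then
$N\ge0$ on $\PP$, and any zero of $N$ in $\PP$ is a critical point of $N$ on
$\X$.

At the triangle vector that omits the vertex $0$, all of
$E,F_i,G_k,H_{ij}$ vanish. The derivative of $N$ there, in the direction
$g=(1,-1,0,0)$, $s=0$, is $-1-\nu_{01}-\nu_{02}-\nu_{03}\ne0$. So this
vector is not in $\PP$, and by symmetry no triangle vector is. Theorem 4.1
and \eqref{viol} now produce a point of $\PP$ at which $N<0$. This is the
desired contradiction.
\end{proof}

\begin{corollary} Every unitary matrix of order at most four is admissible.
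In particular \eqref{MO} holds for all complex normal matrices of order
four.
\end{corollary}

\begin{proof} Only order four needs proof. Let $M$ have rank two; for
smaller rank $z_M$ is constant. Writing $M$ as a sum of two matrices of rank
one, we see that $w=\re(cz_M)$ is in $\W$ for each $c\in\C$. The number
$N_w(X)$ is the real part of the coefficient of $t^2$ in
$c\det(M_{ij}e^{tX_{ij}})$.

Write $M=S\diag(1,1,0,0)T$ with $S$ and $T$ invertible. This coefficient is
$c\det(ST)$ times the determinant of the lower right $2\times2$ block of
$S^{-1}(M_{ij}X_{ij})T^{-1}$. Thus $N_w(X)=\re\det\ell(X)$ for a real linear
map $\ell$ into $M_2(\C)$. The form $\re\det$ has signature $(4,4)$, so
Theorem 5.1 applies. It shows that $\ip{z_M}U$ lies in every closed
half-plane that contains $z_M(S_4)$.
\end{proof}

\section{Nested Reducing Subspaces}

We return to an arbitrary order $n$, with indices $1,\dots,n$.

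\begin{theorem} Let $A$ and $B$ be normal operators on $\C^n$. Suppose that
$F_1\subset\dots\subset F_k$ are reducing subspaces for $A$, that
$E_1\subset\dots\subset E_k$ are reducing subspaces for $B$, and that each
$E_l$ is a subspace of codimension one in $F_l$. Put $E_0=0$ and
$F_{k+1}=\C^n$. If
\[
\dim F_l-\dim E_{l-1}\le4\qquad(1\le l\le k+1),
\]
then \eqref{MO} holds.
\end{theorem}

No condition is placed on the eigenvalues. The proof uses two lemmas. The
first is the familiar step in the factorization of a unitary Hessenberg
matrix. The zero pattern that it describes is what is called a tight cut in
matching theory.

\begin{lemma} If $U$ is unitary and $U_{ij}=0$ whenever $i>p>j$, then
\[
U=(U'\oplus1_{n-p})(1_{p-1}\oplus U''),
\]
where $U'$ and $U''$ are unitary matrices indexed by $1,\dots,p$ and by
$p,\dots,n$. Moreover $U''_{ij}=U_{ij}$ for $i>p$ and $j\ge p$.
\end{lemma}

\begin{proof} The first $p-1$ columns of $U$ are orthonormal vectors in
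$\C^p$. Complete them to a unitary matrix $U'$. Then
$(U'\oplus1_{n-p})^*U$ fixes the first $p-1$ basis vectors, and has the same
last $n-p$ rows as $U$.
\end{proof}

\begin{lemma} In the situation of Lemma 6.2, if $U'$ and $U''$ are
admissible, then so is $U$.
\end{lemma}

\begin{proof} If $\omega_U(\sigma)\ne0$, then exactly one $i\le p$ has
$\sigma(i)\ge p$. The permutations with this property are the products
$\sigma=\sigma''\sigma'$, where $\sigma'$ permutes $1,\dots,p$ and
$\sigma''$ permutes $p,\dots,n$, and the factors are unique. Since
$U_{ij}=U'_{ip}U''_{pj}$ for $i\le p\le j$, we have
\[
\omega_U(\sigma''\sigma')=\omega_{U'}(\sigma')\,\omega_{U''}(\sigma'').
\]

Let $M$ have rank at most two, and write $M_{ij}=x_i^Ty_j$ with
$x_i,y_j\in\C^2$. Define vectors in $\C^2$ by
\[
\xi(\sigma')=x_{\sigma'^{-1}(p)}\prod_{j<p}M_{\sigma'^{-1}(j)\,j},\qquad
\eta(\sigma'')=y_{\sigma''(p)}\prod_{i>p}M_{i\,\sigma''(i)} .
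\]
Then $z_M(\sigma''\sigma')=\xi(\sigma')^T\eta(\sigma'')$. Hence
$\ip{z_M}U=\xi_*^T\eta_*$, where $\xi_*=\ip\xi{U'}$ and
$\eta_*=\ip\eta{U''}$.

For fixed $y\in\C^2$, the function $\sigma'\mapsto\xi(\sigma')^Ty$ is
$z_{M'}$, where $M'$ is the $p\times p$ matrix of rank at most two formed
from $x_1,\dots,x_p$ and $y_1,\dots,y_{p-1},y$. Taking $y=\eta_*$ and using
the admissibility of $U'$, we see that $\xi_*^T\eta_*$ is a convex
combination of the numbers $\xi(\sigma')^T\eta_*$. The same argument for
$U''$ shows that each of these is a convex combination of the numbers
$\xi(\sigma')^T\eta(\sigma'')$.
\end{proof}

\begin{proof}[Proof of Theorem 6.1] Put $p_0=1$ and $p_l=\dim F_l$ for
$l\ge1$. Then $p_{k+1}=n$ and $0\le p_l-p_{l-1}\le3$. Choose orthonormal
eigenbases for $A$ and $B$ that are adapted to the two chains. In the first
basis $A=\diag(a_i)$ and $B=U\diag(b_j)U^*$, and $U_{ij}=0$ whenever
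$i>p_l>j$ for some $l$.

We show by induction on $k$ that a unitary matrix with these zeros is
admissible. For $k=0$ this is Corollary 5.2. For $k>0$ apply Lemma 6.2 with
$p=p_1$. The factor $U'$ has order at most four, and $U''$ has the zeros
prescribed by $p_2,\dots,p_k$. Both are therefore admissible, and so is $U$
by Lemma 6.3.
\end{proof}

\begin{corollary} If the Marcus--de Oliveira conjecture is false and $U$ is
an inadmissible unitary matrix of least order $n$, then $n\ge5$ and $U$ has
no $r\times s$ zero submatrix with $r,s\ge1$ and $r+s=n-1$.
\end{corollary}

\begin{proof} The first assertion is Corollary 5.2. Given such a submatrix,
we may permute rows and columns so that Lemma 6.2 applies with $p=s+1$. The
two factors have orders $s+1<n$ and $r+1<n$, so $U$ is admissible by Lemma
6.3.
\end{proof}

\end{document}
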